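# Maximum Deviations of Sample Autocovariances over Arbitrary Ranges of Lags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Gumbel limit theorem for the largest deviation among the first $s_n$ sample autocovariances of a nonlinear stationary process. It holds for every sequence $s_n\to\infty$ with $s_n<n$, including $s_n=n-1$. It requires only a finite fourth moment and summable physical dependence measures, with no rate of decay, and examples show that both assumptions are sharp. The normalization involves an effective number of lags and a Fejér-weighted variance. We deduce a necessary and sufficient condition for the validity of the normalization conjectured by Wu. The main tool is an inequality for maxima over noise-sensitive random sets.

## 1. Introduction

Let $X_1,\dots,X_n$ be observed from a stationary process with mean zero, autocovariances $\gamma_k=\mathbb E X_0X_k$ and autocorrelations $r_k=\gamma_k/\gamma_0$. Put

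$$
\hat\gamma_k=\frac1n\sum_{i=|k|+1}^nX_iX_{i-|k|},\qquad T_k=\sqrt n\,\big[\hat\gamma_k-(1-|k|/n)\gamma_k\big],\qquad |k|<n .
$$

Simultaneous confidence bands for the autocovariances, and tests for correlation at an unknown lag, rest on the distribution of $\mathcal M_n=\max_{1\le k\le s_n}|T_k|$. We determine its limit for all growing ranges of lags.

### 1.1 The $\mathcal L^\infty$ Theory

Write $\sigma_h=\sum_{k\in\mathbb Z}\gamma_k\gamma_{k+h}$ and, for real $t>1$,

$$
a_t=(2\log t)^{-1/2},\qquad b_t=(2\log t)^{1/2}-(8\log t)^{-1/2}(\log\log t+\log4\pi).
$$

Wu (2009) conjectured that, under suitable conditions,

$$
P\big(\mathcal M_n\le\sqrt{\sigma_0}\,(a_{2s_n}x+b_{2s_n})\big)\to\exp(-e^{-x}),\qquad x\in\mathbb R. \tag{1}
$$

Jirak (2011) established this for linear processes and logarithmically many lags. The closest predecessor of our result is Theorem 1 of Xiao and Wu (2011); see also the published version, Xiao and Wu (2014). They prove (1) for causal processes with $p>4$ moments whose dependence measures have tail sums $O(m^{-\alpha})$. They require $s_n=O(n^\eta)$, where $\eta<\min(1,\alpha p/2)$ and $\eta$ obeys a further constraint involving the moments and the dependence. For $s_n=n-1$ they obtain the order of $\mathcal M_n$, and they note that a limit law seems beyond their method.

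Later work has broadened the class of models and developed the bootstrap. Hill and Motegi (2020) treat residuals and near epoch dependence, with more than four moments and an unspecified sequence $s_n=o(n)$. Zhang, Paparoditis and Politis (2024) give a Gaussian approximation without strict stationarity, assuming eight moments, polynomial decay, and that $s_n$ is at most a small power of $n$. A general high-dimensional Gaussian approximation under polynomial decay is due to Zhang and Wu (2017). We know of no earlier limit law for $s_n=n-1$, even for independent observations.

### 1.2 Relations with Random Binary Sequences

When the $X_i$ are independent random signs, $\mu_n=n\max_{1\le k<n}|\hat\gamma_k|$ is called the *peak sidelobe level*. Schmidt (2014) proved that $\mu_n/\sqrt{n\log n}\to\sqrt2$ in probability. Mercer (2015) showed that $\mu_n^2/(2n)\le\log n-(1-\varepsilon)\log\log n$ with probability tending to one. As a special case of our theorem,

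$$
\frac{\mu_n^2}{2n}-\log n+\frac32\log\log n+\frac12\log\pi
$$

converges to the standard Gumbel law.

### 1.3 A Summary of Results

Section 2 states the limit theorem, its consequences and the examples showing sharpness. These are proved in Section 3. In place of the usual $m$-dependence approximation, we retain the few innovations of largest influence, wherever they lie in time. The resulting error needs to be controlled precisely only at the random lags that compete for the maximum. Section 4 supplies the inequality that does this, and Section 5 contains three auxiliary lemmas.

## 2. Main Results

We use the physical dependence measures of Wu (2005), but do not assume causality. Let $(\epsilon_j)_{j\in\mathbb Z}$ be iid, and let $(\epsilon'_j)$ be an independent copy. A *shift* is a process of the form

$$
X_i=g\big((\epsilon_{i-h})_{h\in\mathbb Z}\big)
$$

with $g$ measurable. For a function $F$ of the innovations, $\Omega_jF$ is obtained by substituting $\epsilon_j'$ for $\epsilon_j$, and $\nabla_jF=F-\Omega_jF$. Set

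$$
\delta_p(h)=\|\nabla_0X_h\|_p,\qquad \Theta_p=\sum_{h\in\mathbb Z}\delta_p(h).
$$

Our standing assumption is that $(X_i)$ is a shift with

$$
X_0\in\mathcal L^4,\qquad \mathbb EX_0=0,\qquad \gamma_0>0,\qquad \Theta_4<\infty. \tag{A}
$$

### 2.1 Maximum deviations of sample autocovariances

Define

$$
v_n=\sum_{|h|<n}\Big(1-\frac{|h|}n\Big)\gamma_h^2,\qquad N_n=\sum_{k=1}^{s_n}s_n^{-k/n}.
$$

Here $v_n\uparrow\sigma_0$. The quantity $N_n$ counts the lags, discounting large ones for their smaller variance.

**Theorem 1.** *Assume (A). If $s_n\to\infty$ and $s_n<n$, then for all $x\in\mathbb R$,*

$$
\lim_{n\to\infty}P\Big(\max_{1\le k\le s_n}|T_k|\le\sqrt{v_n}\,(a_{2N_n}x+b_{2N_n})\Big)=\exp(-e^{-x}). \tag{2}
$$

For $s_n=n-1$ we have $N_n\sim n/\log n$, so (2) becomes

$$
P\Big(v_n^{-1}\max_{1\le k<n}T_k^2-2\log n+3\log\log n+\log\pi\le2x\Big)\to\exp(-e^{-x}).
$$

In particular, $\max_{1\le k<n}|T_k|/\sqrt{\log n}\to\sqrt{2\sigma_0}$ in probability. This identifies the exact constant in Theorem 2 of Xiao and Wu (2011), under weaker assumptions. There is also a finite-sample bound.

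**Theorem 2.** *There is an absolute constant $C$ such that, under (A), every nonempty $K\subset\{0,\dots,n-1\}$ satisfies*

$$
\mathbb E\max_{k\in K}|T_k|\le C\,\Theta_4^2\sqrt{\log(2|K|+1)}.
$$

We can now say exactly when the conjectured normalization is correct.

**Corollary 3.** *Under the conditions of Theorem 1, (1) holds if and only if*

$$
\frac{s_n\log s_n}{n}\to0\qquad\text{and}\qquad(\sigma_0-v_n)\log s_n\to0. \tag{3}
$$

*The second condition holds whenever $\gamma_h=O(1/\log h)$ as $h\to\infty$.*

The assumptions of Xiao and Wu imply that $\gamma_h$ decays polynomially, so their theorem is contained in Corollary 3.

For applications, let $\breve\gamma_k$ be the sample autocovariances of $X_i-\bar X_n$. Put $\breve r_k=\breve\gamma_k/\breve\gamma_0$ and

$$
\breve v_n=\sum_{|h|<n}(1-|h|/n)^{-1}\,\breve\gamma_h^2\,I\{|\breve\gamma_h|>n^{-1/4}\}.
$$

**Corollary 4.** *Theorem 1 remains true with $\breve\gamma_k$ and $\breve v_n$ in place of $\hat\gamma_k$ and $v_n$. Under the same conditions,*

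$$
P\Big(\sqrt n\max_{1\le k\le s_n}|\breve r_k-(1-k/n)r_k|\le\frac{\sqrt{\breve v_n}}{\breve\gamma_0}(a_{2N_n}x+b_{2N_n})\Big)\to\exp(-e^{-x}).
$$

### 2.2 Sharpness of the conditions

**Proposition 5.**

1. *Let $X_i=\epsilon_i+\epsilon_{i-1}$, where $\epsilon_0$ has mean zero, variance one and infinite fourth moment. Then (2) fails for some $s_n\to\infty$.*
2. *Let $c_h\ge0$ and $\sum_{h\ge0}c_h=\infty$. There is a causal shift with all moments finite and $\delta_4(h)\le c_h$ for $h\ge2$, for which (2) fails for some $s_n\to\infty$.*
3. *There is a Gaussian linear process satisfying (A) for which (1) fails with $s_n=\lfloor n^\eta\rfloor$, for every $0<\eta<1$.*

## 3. Proofs

Write $\mathbb E_0F=F-\mathbb EF$, $\mathcal H^j=\mathbb E(\,\cdot\mid\epsilon_t,\ t\le j)$ and $\mathcal P^j=\mathcal H^j-\mathcal H^{j-1}$. For a square integrable function $F$ of the innovations, $\mathbb E_0F=\sum_j\mathcal P^jF$ and $\mathcal P^jF=\mathcal H^j\nabla_jF$.

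The dependence measures of a shift $U$ are denoted by $\delta_p^U$ and $\Theta_p(U)$. We write $|x|_p$ for the $\ell^p$ norm of a vector or sequence. A maximum over the empty set is zero, and constants $C$ never depend on $n$.

Let $\epsilon^\circ$ be obtained from $\epsilon$ by resampling each coordinate independently with probability $1/2$, and put $F^\circ=F(\epsilon^\circ)$. If $F=\sum_SF_S$ is the Hoeffding decomposition, indexed by finite sets $S\subset\mathbb Z$, then

$$
\mathbb E(FF^\circ)=\sum_S2^{-|S|}\,\mathbb EF_S^2. \tag{4}
$$

Finally, with $\chi_i=I\{1\le i\le n\}$, define

$$
B_k(U,V)=n^{-1/2}\sum_i\chi_i\chi_{i-k}\,\mathbb E_0(U_iV_{i-k}),\qquad k\in\mathbb Z .
$$

Thus $T_k=B_k(X,X)$ and $B_k(U,V)=B_{-k}(V,U)$.

### 3.1 Some Useful Inequalities

The first proposition is standard.

**Proposition 6.** *A centered shift $U$ in $\mathcal L^2$ satisfies*

$$
\Big\|\sum_ic_iU_i\Big\|_2\le\Theta_2(U)|c|_2,\quad
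\Big\|\max_{m\le n}\Big|\sum_{i=1}^mU_i\Big|\Big\|_2\le2\sqrt n\,\Theta_2(U),\quad
\sum_h|\mathbb EU_0U_h|\le\Theta_2(U)^2. \tag{5}
$$

*If $U_0\in\mathcal L^4$, $A\subset\mathbb Z$ and $U_i^A=\mathbb E(U_i\mid\epsilon_{i-h},\ h\in A)$, then $\delta_4^{U^A}\le\delta_4^U$ and*

$$
\|U_0-U_0^A\|_4^2\le C\sum_{h\notin A}\delta_4^U(h)^2. \tag{6}
$$

*Proof.* Write $U_i=\sum_h\mathcal P^{i-h}U_i$. For fixed $h$ the summands are martingale differences in $i$, of norm at most $\delta_2^U(h)$. Orthogonality and Doob's inequality give (5). The bound on $\delta_4^{U^A}$ is Jensen's inequality. For (6), reveal the omitted innovations one at a time and apply Burkholder's inequality. ∎

The next bound comes from the exponential supermartingale of Bercu and Touati (2008).

**Proposition 7.** *Let $\Psi_k$, $k\in K$, be finitely many centered square integrable functions of the innovations, and put*

$$
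Q_k=\sum_j\big[(\mathcal P^j\Psi_k)^2+\mathcal H^{j-1}(\mathcal P^j\Psi_k)^2\big].
$$

*For every random set $\mathcal C\subset K$,*

$$
\mathbb E\max_{k\in\mathcal C}|\Psi_k|\le\Big(2\log(2|K|+1)\;\mathbb E\max_{k\in\mathcal C}Q_k\Big)^{1/2}.
$$

*Proof.* For all real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$. Successive conditioning and Fatou's lemma therefore give $\mathbb E\exp(\pm\lambda\Psi_k-\lambda^2Q_k/2)\le1$. For $\lambda>0$,

$$
\lambda\max_{\mathcal C}|\Psi_k|\le\frac{\lambda^2}2\max_{\mathcal C}Q_k+\log\Big(1+\sum_{k\in K}\sum_\pm e^{\pm\lambda\Psi_k-\lambda^2Q_k/2}\Big).
$$

Take expectations, apply Jensen's inequality and optimize over $\lambda$. ∎

**Proposition 8.** *Let $U,V$ be centered shifts in $\mathcal L^4$. Suppose that $\delta_4^U(h)\le w_h$ for all $h$, that $|w|_1\le\Lambda$ and that $\Theta_4(V)\le\Lambda$. Then for every finite $K\subset\mathbb Z$,*

$$
\mathbb E\max_{k\in K}|B_k(U,V)|\le C_\Lambda\sqrt{\log(2|K|+1)}\,\Big(|w|_2^{1/2}+\min\big\{|w|_1\|V_0\|_2,\ \Theta_2(U)\|V_0\|_\infty\big\}\Big).
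$$

*Proof.* By (6) with $A=\emptyset$, we have $\|U_0\|_4\le C|w|_2$ and $\|V_0\|_4\le C\Lambda$. With the convention $0/0=0$, set

$$
\omega_j=\sum_i\chi_iw_{i-j},\qquad\nu_j^2=\sum_i\chi_iw_{i-j}^2,\qquad D_j=\sum_i\chi_i\frac{(\nabla_jU_i)^2}{w_{i-j}}. \tag{7}
$$

Then

$$
\|D_j\|_2\le\omega_j,\qquad\sum_j\omega_j^2\le n|w|_1^2,\qquad\sum_j\nu_j^2=n|w|_2^2. \tag{8}
$$

We use the identity

$$
\nabla_j(U_iV_{i-k})=\nabla_jU_i\;\Omega_jV_{i-k}+\Omega_jU_i\;\nabla_jV_{i-k}+\nabla_jU_i\;\nabla_jV_{i-k}. \tag{9}
$$

For $r=1,2,3$, let $J^{(r)}_{j,k}$ be the sum over $i$ of $\chi_i\chi_{i-k}$ times the absolute value of the $r$th term. By Proposition 7 it suffices to bound

$$
q_r=\frac1n\,\mathbb E\max_k\sum_j\Big[(\mathcal H^jJ^{(r)}_{j,k})^2+\mathcal H^{j-1}(\mathcal H^jJ^{(r)}_{j,k})^2\Big].
$$

Put $F_m=\sum_i\chi_iw_{i-m}V_i^2$ and $F_m^*=\sup_j\mathcal H^jF_m$. The Cauchy–Schwarz inequality gives $(J^{(1)}_{j,k})^2\le D_j\,\Omega_jF_{j-k}$, and hence

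$$
(\mathcal H^jJ^{(1)}_{j,k})^2\le\mathcal H^jD_j\cdot\mathcal H^{j-1}F_{j-k}.
$$

The last factor is predictable and is at most $F^*_{j-k}$. The sum in $q_1$ is therefore bounded by

$$
\Big(\sum_j(\mathcal H^jD_j+\mathcal H^{j-1}D_j)^2\Big)^{1/2}\Big(\sum_m(F_m^*)^2\Big)^{1/2},
$$

which does not involve $k$. Doob's inequality, and (5) applied to $\mathbb E_0V_i^2$, give

$$
\|F_m^*\|_2\le2\|F_m\|_2\le2\omega_m\|V_0\|_2^2+4\nu_m\|V_0\|_4\Theta_4(V).
$$

By (8), it follows that

$$
q_1\le4|w|_1\big(|w|_1\|V_0\|_2^2+2|w|_2\|V_0\|_4\Theta_4(V)\big)\le4|w|_1^2\|V_0\|_2^2+C_\Lambda|w|_2 .
$$

Interchanging $U$ and $V$ in this argument gives $q_2\le C_\Lambda(\|U_0\|_2^2+\|U_0\|_4)\le C_\Lambda|w|_2$. Next,

$$
(J^{(3)}_{j,k})^2\le\sum_i\chi_i(\nabla_jU_i)^2\cdot\sum_i\chi_i(\nabla_jV_i)^2 .
$$

The right side is free of $k$ and has mean at most $\nu_j^2\Lambda^2$, so $q_3\le C_\Lambda|w|_2$. This proves the bound with the first entry of the minimum.

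For the second entry, merge the first and third terms of (9) into $\nabla_jU_i\,V_{i-k}$. Their contribution is at most $\|V_0\|_\infty\sum_i\chi_i|\nabla_jU_i|$, and the corresponding $q$ is at most $2\|V_0\|_\infty^2\Theta_2(U)^2$. ∎

### 3.2 Proof of Theorem 1

#### 3.2.0 Outline

Write $s=s_n$, $N=N_n$ and $\ell=\log s$, and take $n$ large. Let $\phi_M(x)=\max\{-M,\min(x,M)\}$.

*Step 1: Sparse approximation.* For $\tau>0$ let $A(\tau)=\{h:\delta_4(h)>\tau\}$. By (6),

$$
|A(\tau)|\le\Theta_4/\tau,\qquad\|X_0-X_0^{A(\tau)}\|_4\le C\sqrt\tau. \tag{10}
$$

Thus summability alone yields a rate of approximation. Retaining the influential coordinates is a familiar device for Boolean functions (Friedgut, 1998). Set

$$
A=A(\ell^{-60}),\quad L=|A|,\quad\tilde X=X^A,\quad M=s^{1/15},\quad Y_i=\mathbb E_0\phi_M(\tilde X_i).
$$

Since $|x-\phi_M(x)|\le x^2/M$, we have

$$
1\le L\le C\ell^{60},\qquad\|X_0-\tilde X_0\|_4\le C\ell^{-30},\qquad\|\tilde X_0-Y_0\|_2\le C/M. \tag{11}
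$$

The dependence measures of $\tilde X$ and $Y$ are at most $\delta_4$. Put $\tilde T_k=B_k(\tilde X,\tilde X)$ and $\bar T_k=B_k(Y,Y)$.

Let $\mathcal D=A-A$ be the difference set. Call a lag $k\in\{1,\dots,s\}$ *exceptional* if $k\le\ell$, or $k\in\mathcal D+\mathcal D+\mathcal D$, or $2k\in\mathcal D+\mathcal D$. Denote the set of exceptional lags by $\mathcal E$ and the set of remaining lags by $\mathcal K$. Then $|\mathcal E|\le\ell^{O(1)}$.

**Lemma 9.** *Both $\max_{1\le k\le s}|T_k-\bar T_k|$ and $\max_{k\in\mathcal E}|T_k|$ are $o_P(\sqrt\ell)$.*

*Step 2: The limit law for the approximation.*

**Lemma 10.** *Relation (2) holds with $\max_{k\in\mathcal K}|\bar T_k|$ in place of $\mathcal M_n$.*

*Step 3: Candidate lags.* The error in Lemma 9 may far exceed the Gumbel scale $\ell^{-1/2}$. It is small enough, however, to confine the maximizing lag to the set

$$
\mathcal C=\{k\in\mathcal K:|\bar T_k|>u\},\qquad u=(1.9\,\sigma_0\ell)^{1/2}.
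$$

**Lemma 11.** *For large $n$,*

$$
\max_{k\in\mathcal K}P(|\bar T_k|>u-1)\le s^{-9/10}\qquad\text{and}\qquad P(\mathcal C\cap\mathcal C^\circ\ne\emptyset)\le s^{-1/4}.
$$

*Step 4: Remove the truncation.*

**Lemma 12.** $\max_{k\in\mathcal C}|\tilde T_k-\bar T_k|=o_P(\ell^{-1/2})$.

*Step 5: Restore the omitted innovations.*

**Lemma 13.** $\max_{k\in\mathcal C}|T_k-\tilde T_k|=o_P(\ell^{-1/2})$.

Steps 2–4 use the following locality. The $i$th summands of $\tilde T_k$ and $\bar T_k$ depend only on the innovations indexed by

$$
I_{i,k}=(i-A)\cup(i-k-A).
$$

For fixed $k$, each integer lies in at most $2L$ of these sets. Since $|Y_i|\le2M$, changing one innovation changes $\bar T_k$ by at most

$$
\Delta=16LM^2/\sqrt n. \tag{12}
$$

Note also that $\ell^cM^6/\sqrt n\le\ell^cs^{-1/10}\to0$ for every fixed $c$.

#### 3.2.1 Step 1: Sparse approximation

*Proof of Lemma 9.* Let $U=X-Y$. Then

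$$
\|U_0\|_4\le2\|X_0-\phi_M(X_0)\|_4+2\|X_0-\tilde X_0\|_4\to0 .
$$

The weights $w_h=2\min\{\delta_4(h),\|U_0\|_4\}$ dominate $\delta_4^U$, and $|w|_2\le|w|_1\to0$ by dominated convergence. Since $T_k-\bar T_k=B_k(U,X)+B_{-k}(U,Y)$, Proposition 8 gives the first assertion. Applied to the pair $(X,X)$, it gives $\mathbb E\max_{\mathcal E}|T_k|=O(\sqrt{\log\ell})$. ∎

#### 3.2.2 Step 2: The limit law for the approximation

*Proof of Lemma 10.* Let $(G_k)_{k\in\mathcal K}$ be centered Gaussian with the covariance matrix $\Sigma$ of $(\bar T_k)_{k\in\mathcal K}$. We apply Lemma 17 with $m=nL$ and $\varepsilon=1/\ell$.

The $j$th summand of $\Gamma_{kk'}=\sum_j\mathcal P^j\bar T_k\,\nabla_j\bar T_{k'}$ is bounded by $\Delta^2$. It depends only on the pairs $(\epsilon_t,\epsilon_t')$ with $t-j\in\mathcal D+\{0,\pm k,\pm k'\}$. Changing one pair therefore changes $\Gamma_{kk'}$ by at most $10L^2\Delta^2$, and Lemma 15 gives

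$$
\mathbb E\max_{k,k'}|\mathbb E_0\Gamma_{kk'}|\le CL^2\Delta^2\sqrt{nL\ell}.
$$

The error in Lemma 17 is thus at most $\ell^{O(1)}M^6/\sqrt n=o(1)$. Moreover,

$$
s\ge N\ge e^{-1}\min\{s,\lfloor n/\ell\rfloor\}\ge s/(C\ell), \tag{13}
$$

so $\log N\sim\ell$ and $\varepsilon=o(a_{2N})$. It remains to prove the assertion for $G$.

*Covariances.* Let $\bar\gamma_h=\mathbb EY_0Y_h$, which vanishes for $h\notin\mathcal D$. By (5) and (11),

$$
\sum_h(|\gamma_h|+|\bar\gamma_h|)\le C,\qquad\sup_h|\bar\gamma_h-\gamma_h|\le C\ell^{-30}. \tag{14}
$$

Let $k,k'\in\mathcal K$. Join two of the four times $i,\,i-k,\,i',\,i'-k'$ if their difference lies in $\mathcal D$. Since $k\notin\mathcal D+\mathcal D+\mathcal D$, no path joins $i$ to $i-k$. The four corresponding values of $Y$ split into two independent groups, so their joint cumulant vanishes. Hence

$$
\Sigma_{kk'}=\sum_hc_h\big(\bar\gamma_h\bar\gamma_{h-k+k'}+\bar\gamma_{h+k'}\bar\gamma_{h-k}\big), \tag{15}
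$$

where $nc_h$ counts the pairs $(i,i')\in(k,n]\times(k',n]$ with $i-i'=h$. We draw three conclusions.

(a) We have $\Sigma_{kk'}=0$ unless $k-k'$ or $k+k'$ lies in $\mathcal D+\mathcal D$. So each $G_k$ is independent of the family of coordinates outside a neighborhood of at most $2L^4$ lags.

(b) When $k=k'$, the second product in (15) vanishes and $nc_h=(n-k-|h|)_+$. The difference $(n-|h|)_+-(n-k-|h|)_+$ lies between $k(1-|h|/n)_+$ and $k$. By (14), uniformly in $k$,

$$
\Sigma_{kk}=v_n(1-\theta_kk/n)+O(\ell^{-30}),\qquad1\le\theta_k\le\sigma_0/v_n=1+o(1). \tag{16}
$$

(c) We have $0\le c_h\le1$, $|c_h-c_0|\le|h|/n$ and $k+k'>\ell$. By (14) and dominated convergence, $|\Sigma_{kk'}|\le|\sigma_{k-k'}|+o(1)$ uniformly. Also, $\sigma_h\to0$, and $|\sigma_h|<\sigma_0$ for $h\neq0$ by the equality case of Cauchy–Schwarz. So there is $\rho<1$ with $|\Sigma_{kk'}|\le\rho\sigma_0+o(1)$ whenever $k\ne k'$.

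*Expected number of exceedances.* Put $z=a_{2N}x+b_{2N}$ and $y=\sqrt{v_n}\,z$, and let $\bar\Phi$ be the standard normal tail. Then $z^2\sim2\ell$ and $2N\bar\Phi(z)\to e^{-x}$. Let $z_k=y/\sqrt{\Sigma_{kk}}$ and $t_k=k\ell/n$, so that $N=\sum_{k\le s}e^{-t_k}$.

By (16), $z_k^2\ge z^2+t_k-o(1)$ uniformly on $\mathcal K$. For each fixed $R\ge1$, we also have $z_k^2=z^2+2t_k+o(1)$ uniformly on $t_k\le R$. Mills' ratio then gives

$$
\frac{\bar\Phi(z_k)}{\bar\Phi(z)}\le2e^{-t_k/2}\ \text{ on }\mathcal K,\qquad\frac{\bar\Phi(z_k)}{\bar\Phi(z)}=(1+o(1))e^{-t_k}\ \text{ when }t_k\le R .
$$

If some $k\le s$ has $t_k>R$, then $N\ge n/(C\ell)$ by (13). Hence in all cases

$$
\sum_{k\le s,\ t_k>R}e^{-t_k/2}\le CNe^{-R/2}.
$$

Since $|\mathcal E|=o(N)$, letting $n\to\infty$ and then $R\to\infty$ shows that

$$
\lambda_n:=\sum_{k\in\mathcal K}P(|G_k|>y)\to e^{-x}.
$$

*Poisson approximation.* In view of (a), Theorem 1 of Arratia, Goldstein and Gordon (1989) bounds $|P(\max_{\mathcal K}|G_k|\le y)-e^{-\lambda_n}|$ by

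$$
\sum_{k\sim k'}P(|G_k|>y)P(|G_{k'}|>y)+\sum_{k\sim k',\,k\ne k'}P(|G_k|>y,\ |G_{k'}|>y).
$$

Here $\sim$ is the neighborhood relation, which includes $k\sim k$. Each sum has at most $2sL^4$ terms. The terms of the first sum are at most $s^{-2+o(1)}$.

A joint exceedance forces $|G_k+G_{k'}|>2y$ or $|G_k-G_{k'}|>2y$. By (b) and (c), both variables have variance at most $2(1+\rho)\sigma_0+o(1)$. The terms of the second sum are therefore at most $s^{-2/(1+\rho)+o(1)}$. Both sums tend to zero. ∎

#### 3.2.3 Step 3: Candidate lags

*Proof of Lemma 11.* Join $i$ and $i'$ when $I_{i,k}$ meets $I_{i',k}$. This is a dependency graph for the summands of $\bar T_k$, and also for those of $\bar T_k\pm\bar T_k^\circ$. So Lemma 16 applies with $d=4L^2$ and $c=16M^2/\sqrt n$. For $x=O(\sqrt\ell)$ and $\sigma^2$ bounded away from zero, its cubic term is $o(1)$.

By (16), $\operatorname{Var}\bar T_k\le\sigma_0+o(1)$. Hence $P(|\bar T_k|>u-1)\le s^{-0.95+o(1)}$, uniformly on $\mathcal K$.

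By (4), $0\le\mathbb E\bar T_k\bar T_k^\circ\le\frac12\operatorname{Var}\bar T_k$. Thus $\operatorname{Var}(\bar T_k\pm\bar T_k^\circ)\le3\sigma_0+o(1)$, and

$$
P(k\in\mathcal C\cap\mathcal C^\circ)\le\sum_\pm P(|\bar T_k\pm\bar T_k^\circ|>2u)\le s^{-19/15+o(1)}.
$$

Sum over $k$ and note that $4/15>1/4$. ∎

#### 3.2.4 Step 4: Remove the truncation

*Proof of Lemma 12.* We apply Proposition 7 to $\Psi_k=\tilde T_k-\bar T_k$, $k\in\mathcal K$. Write

$$
f_{i,k}=\tilde X_i\tilde X_{i-k}-Y_iY_{i-k}=(\tilde X_i-Y_i)\tilde X_{i-k}+Y_i(\tilde X_{i-k}-Y_{i-k}).
$$

Since $k\notin\mathcal D$, the factors in each product are independent. So $\|f_{i,k}\|_2\le C/M$ by (11). As $\mathcal P^jf_{i,k}=0$ unless $j\in I_{i,k}$,

$$
\mathbb EQ_k=2\sum_j\|\mathcal P^j\Psi_k\|_2^2\le\frac{4L}n\sum_{i=k+1}^n\|f_{i,k}\|_2^2\le\frac{CL}{M^2}.
$$

Each summand of $Q_k$ is a nonnegative function of at most $4L^2$ innovations. Resampling these innovations produces a copy of $\bar T_k$ that is independent of the summand. By (12), the copy differs from $\bar T_k$ by at most $4L^2\Delta\le1$. Applying this to each summand gives

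$$
\mathbb E\big[Q_kI\{k\in\mathcal C\}\big]\le\mathbb EQ_k\cdot P(|\bar T_k|>u-1).
$$

By Lemma 11, $\mathbb E\max_{\mathcal C}Q_k\le CL\,s^{1-2/15-9/10}=CL\,s^{-1/30}$. Proposition 7 completes the proof. ∎

#### 3.2.5 Step 5: Restore the omitted innovations

*Proof of Lemma 13.* Let $Z=X-\tilde X$, so that

$$
T_k-\tilde T_k=B_k(Z,X)+B_{-k}(Z,\tilde X).
$$

We bound $B_k(Z,V)$ for $V\in\{X,\tilde X\}$. The argument is unchanged when every lag $k$ is replaced by $-k$.

The weights $w_h=2\min\{\delta_4(h),\|Z_0\|_4\}$ dominate $\delta_4^Z$. By (11) and dominated convergence,

$$
|w|_1\to0,\qquad|w|_2\le C\ell^{-15}. \tag{17}
$$

We first reduce to bounded factors. Let $A_1=A(\ell^{-4})$ and $W_i=\mathbb E_0\phi_{\ell^2}(X_i^{A_1})$. Then $\delta_4^W\le\delta_4$ and, by (10),

$$
|A_1|\le C\ell^4,\qquad|W_i|\le2\ell^2,\qquad\|V_0-W_0\|_2\le C\ell^{-2}.
$$

Let $Z_i'=\mathbb E_0\phi_{\ell^{-2}}(Z_i)$ and $Z''=Z-Z'$. Both are 1-Lipschitz functions of $Z$, so $w$ dominates their dependence measures. Moreover, $\nabla_0Z_h''$ vanishes unless $|Z_h|$ or $|\Omega_0Z_h|$ exceeds $\ell^{-2}$. The inequalities of Hölder and Markov give

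$$
\Theta_2(Z'')\le|w|_1\big(2P(|Z_0|>\ell^{-2})\big)^{1/4}\le C\ell^{-28}.
$$

Now decompose

$$
B_k(Z,V)=B_k(Z,V-W)+B_k(Z'',W)+B_k(Z',W).
$$

Apply Proposition 8 to the first two terms, using the first and second entries of the minimum respectively. Their expected maxima over $1\le k\le s$ are $O(\ell^{-3/2})$.

It remains to treat $\Psi_k=B_k(Z',W)$, for which we verify the hypothesis of Theorem 14. Define $\omega_j,\nu_j,D_j$ by (7) with $U=Z'$. For $x\in\mathbb R^s$ put $W_i[x]=\sum_kx_k\chi_{i-k}W_{i-k}$. Then

$$
\sqrt n\sum_kx_k\nabla_j\Psi_k=\sum_i\chi_i\,\nabla_jZ_i'\;W_i[x]+\sum_kx_k\sum_i\chi_i\chi_{i-k}\,\Omega_jZ_i'\;\nabla_jW_{i-k}. \tag{18}
$$

The last term is bounded in absolute value by $2\ell^{-2}R_j|x|_1$, where $R_j=\sum_i\chi_i|\nabla_jW_i|$. These variables satisfy $\sum_j\mathbb ER_j^2\le n\Theta_4^2$.

By Cauchy–Schwarz, the square of the first term on the right of (18) is at most $D_j\,x^\top H^{(j)}x$, where

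$$
H^{(j)}_{kk'}=\sum_i\chi_iw_{i-j}\,\chi_{i-k}\chi_{i-k'}\,W_{i-k}W_{i-k'}.
$$

For deterministic $x$, (5) gives $\mathbb EW_i[x]^2\le\Theta_4^2|x|_2^2$. Put $\Xi_j=\max_{k,k'}|\mathbb E_0H^{(j)}_{kk'}|$. Then, simultaneously for all $x$,

$$
x^\top H^{(j)}x\le\Theta_4^2\,\omega_j|x|_2^2+\Xi_j|x|_1^2 .
$$

To bound $\Xi_j$, write $\tilde w_i=\chi_iw_{i-j}$. Changing $\epsilon_t$ changes $H^{(j)}_{kk'}$ by at most

$$
c_t=8\ell^4\sum_{h\in A_1}(\tilde w_{t+h+k}+\tilde w_{t+h+k'}),
$$

and $|c|_2\le16\ell^4|A_1|\nu_j\le C\ell^8\nu_j$. Lemma 15 yields $\|\Xi_j\|_2\le C\ell^9\nu_j$.

Consequently, hypothesis (19) of Theorem 14 holds with

$$
\alpha_j=\Theta_4(\omega_jD_j/n)^{1/2},\qquad\beta_j=n^{-1/2}\big((D_j\Xi_j)^{1/2}+2\ell^{-2}R_j\big).
$$

By (8) and (17),

$$
\sum_j\mathbb E\alpha_j^2\le\Theta_4^2|w|_1^2,\qquad\sum_j\mathbb E\beta_j^2\le C\big(\ell^9|w|_1|w|_2+\ell^{-4}\big)\le C\ell^{-4}.
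$$

Lemma 11 allows us to take $\varpi=s^{-1/4}$ in Theorem 14. We obtain

$$
\mathbb E\max_{k\in\mathcal C}|\Psi_k|\le C|w|_1\ell^{-1/2}+C\ell^{-3/2}=o(\ell^{-1/2}).\qquad∎
$$

#### 3.2.6 Completion of the proof

*Proof of Theorem 1.* Let $\bar{\mathcal M}=\max_{\mathcal K}|\bar T_k|$. By Lemma 10, $\bar{\mathcal M}/\sqrt{\sigma_0\ell}\to\sqrt2$ in probability. With probability tending to one, this maximum exceeds $u$ and is therefore attained in $\mathcal C$. Lemmas 12 and 13 give

$$
\max_{k\in\mathcal C}|T_k|=\bar{\mathcal M}+o_P(\ell^{-1/2}).
$$

By Lemma 9, the maximum of $|T_k|$ over $\{1,\dots,s\}\setminus\mathcal C$ is at most $\sqrt{1.9\,\sigma_0\ell}+o_P(\sqrt\ell)$. Hence $\mathcal M_n=\bar{\mathcal M}+o_P(\ell^{-1/2})$. Since $a_{2N}\sim(2\ell)^{-1/2}$, the theorem follows from Lemma 10. ∎

### 3.3 Proofs of the remaining results

*Proof of Theorem 2.* Rescale so that $\Theta_4=1$. Then apply Proposition 8 with $U=V=X$, $w=\delta_4$ and $\Lambda=1$. ∎

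*Proof of Corollary 3.* By (13), the scale factors in (1) and (2) are asymptotically equal. So (1) holds if and only if

$$
\sqrt\ell\,(\sqrt{\sigma_0}-\sqrt{v_n})\,b_{2s}+\sqrt{\ell v_n}\,(b_{2s}-b_{2N})\to0 .
$$

Both terms are nonnegative for large $n$. The first has exact order $(\sigma_0-v_n)\ell$. Since $db_t/d\log t\sim a_t$, the second has exact order $\log(s/N)$. Finally, $N/s\sim(1-e^{-t})/t$ with $t=s\ell/n$, and this tends to one exactly when $t\to0$. This proves the equivalence with (3).

If $\gamma_h=O(1/\log h)$, then

$$
\sigma_0-v_n\le\frac{\sigma_0}{\sqrt n}+\frac{C}{\log n}\sum_{|h|>\sqrt n}|\gamma_h|=o(1/\log n).\qquad∎
$$

*Proof of Corollary 4.* Let $S_m=\sum_{i=1}^mX_i$. By (5),

$$
\max_k|\breve\gamma_k-\hat\gamma_k|\le4n^{-2}\max_{m\le n}S_m^2=O_P(1/n).
$$

Put $m_h=(1-|h|/n)\gamma_h$, so that $v_n=\sum_{|h|<n}m_h\gamma_h$. By Theorem 2, $\max_h|\breve\gamma_h-m_h|\le n^{-1/2}\log n$ with probability tending to one.

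On this event, every lag retained in $\breve v_n$ has $\breve\gamma_h/m_h=1+O(n^{-1/4}\log n)$. The other lags have $|m_h|\le2n^{-1/4}$, and they contribute at most $2n^{-1/4}\sum_h|\gamma_h|$ to $v_n$. Thus $\breve v_n-v_n=o_P(1/\ell)$, which proves the first assertion.

For the second, write

$$
\breve\gamma_0\sqrt n\,[\breve r_k-(1-k/n)r_k]=\sqrt n(\breve\gamma_k-m_k)-(1-k/n)\,r_k\sqrt n(\breve\gamma_0-\gamma_0).
$$

The last term is $O_P(1/\ell)$ uniformly over the lags with $|r_k|\le1/\ell$. There are only $O(\ell)$ other lags. By Theorem 2, both terms are uniformly $O_P(\sqrt{\log\ell})$ on those lags, so they do not affect the limit. ∎

*Proof of Proposition 5.* For parts 1 and 2 it suffices to show that $T_1$ is not tight. In that case there are $\varepsilon>0$ and an increasing sequence $n_j>j$ such that $P(|T_1|>j)\ge\varepsilon$ at $n=n_j$. Take $s_n=j$ for $n_j\le n<n_{j+1}$. In both examples $\sigma_0<\infty$, so the threshold in (2) is $O(\sqrt{\log j})$. Hence (2) fails for large $x$.

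In part 1, $T_1=n^{-1/2}\sum_{i=1}^{n-1}(\epsilon_i^2-1)+O_P(1)$. This is not tight, by the converse of the central limit theorem.

In part 2, use the Abel–Dini theorem to choose $0\le d_h\le c_h/2$ with $\sum d_h=\infty$ and $\sum d_h^2<\infty$. Let $\epsilon_i=(e_i,\xi_i)$ consist of a random sign and an independent standard normal variable. Put

$$
\eta_i=\sum_{h\ge0}d_h\xi_{i-h},\qquad X_i=e_i+\eta_ie_{i-1}.
$$

This process is uncorrelated, and $\delta_4(h)\le2d_h$ for $h\ge2$. The difference $X_iX_{i-1}-\eta_i$ is the sum of three sequences, each of which is orthogonal. So $T_1=n^{-1/2}\sum_{i=2}^n\eta_i+O_P(1)$. The leading term is normal, with variance tending to infinity.

In part 3, take standard normal innovations, $n_j=2^{8^j}$ and $X_i=\epsilon_i+\sum_{j\ge1}2^{-j}\epsilon_{i-n_j}$. Then (A) holds and $\gamma_{n_j}\ge2^{-j}$. Therefore $(\sigma_0-v_{n_j})\log n_j\ge2^j\log2$, which violates (3). ∎

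## 4. An Inequality for Noise-Sensitive Selections

This section bounds the maximum of a random vector over a data-dependent set that is unlikely to survive partial resampling. The two terms of the bound carry logarithmic factors in opposite directions. The gain in the first term is what allows Theorem 1 to dispense with a rate of decay.

The ingredients are known. Noise sensitivity corresponds to concentration on high Hoeffding degrees (Benjamini, Kalai and Schramm, 1999), and such concentration improves the Poincaré inequality (Chatterjee, 2014). The averaging over orderings is the formula for the Shapley value (see Owen, 2014). The use of entropy to control a selected coordinate is in the spirit of Russo and Zou (2016).

**Theorem 14.** *Let $\Psi=(\Psi_1,\dots,\Psi_s)$ be a centered square integrable function of the innovations. Suppose there are nonnegative random variables $\alpha_j,\beta_j$ such that, almost surely,*

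$$
|\langle x,\nabla_j\Psi\rangle|\le\alpha_j|x|_2+\beta_j|x|_1\qquad\text{for all }x\in\mathbb R^s,\ j\in\mathbb Z. \tag{19}
$$

*Let $\mathcal C\subset\{1,\dots,s\}$ be a function of the innovations with $P(\mathcal C\cap\mathcal C^\circ\ne\emptyset)\le\varpi$, where $0<\varpi<1$. Then*

$$
\mathbb E\max_{k\in\mathcal C}|\Psi_k|\le\Big(\frac3{\log(1/\varpi)}\sum_j\mathbb E\alpha_j^2\Big)^{1/2}+\Big(2\log(2s+1)\sum_j\mathbb E\beta_j^2\Big)^{1/2}.
$$

*Proof.* If $\mathcal C=\emptyset$, put $\zeta=0$. Otherwise let $\zeta$ be the unit coordinate vector at the first maximizer of $|\Psi_k|$ in $\mathcal C$, multiplied by the sign of that $\Psi_k$. Then $\zeta$ takes at most $2s+1$ values, and we must bound $\mathbb E\langle\zeta,\Psi\rangle$.

Let $\zeta=\sum_S\zeta_S$ be the Hoeffding decomposition. We have $\sum_S\mathbb E|\zeta_S|_2^2\le1$ and, by (4),

$$
\sum_S2^{-|S|}\,\mathbb E|\zeta_S|_2^2=\mathbb E\langle\zeta,\zeta^\circ\rangle\le\varpi .
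$$

Splitting according to whether $|S|$ exceeds $\frac12\log_2(1/\varpi)$ gives

$$
\sum_{S\ne\emptyset}\frac{\mathbb E|\zeta_S|_2^2}{|S|}\le\sqrt\varpi+\frac{2\log2}{\log(1/\varpi)}\le\frac3{\log(1/\varpi)}. \tag{20}
$$

Fix a finite set $J\subset\mathbb Z$. For $j\in J$ put

$$
\xi_j=\sum_{S\subset J,\ S\ni j}\frac{\zeta_S}{|S|}.
$$

Then $\sum_j\xi_j=\mathbb E(\zeta\mid\epsilon_t,\ t\in J)-\mathbb E\zeta$. By orthogonality, $\sum_j\mathbb E|\xi_j|_2^2$ is at most the left side of (20).

We also need an $\ell^1$ bound. Reveal the innovations of $J$ in an order $\pi$, and let $d_j^\pi$ be the increment of the conditional mean of $\zeta$ when $\epsilon_j$ is revealed. This increment is the sum of the $\zeta_S$ over those $S\subset J$ whose last element under $\pi$ is $j$. Hence $\xi_j$ is the average of $d_j^\pi$ over all orders.

Now $|d_j^\pi|_1$ is at most the $\ell^1$ distance between the two successive conditional laws of $\zeta$. By Pinsker's inequality, its square is at most twice the relative entropy of the later law with respect to the earlier one. The expected relative entropies add up to the mutual information between $\zeta$ and $(\epsilon_t)_{t\in J}$, which is at most $\log(2s+1)$. By convexity,

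$$
\sum_{j\in J}\mathbb E|\xi_j|_1^2\le2\log(2s+1). \tag{21}
$$

Finally, $\xi_j$ integrates to zero in $\epsilon_j$, while $\Omega_j\Psi$ does not involve $\epsilon_j$. Since $\Psi$ is centered,

$$
\mathbb E\big\langle\mathbb E(\zeta\mid\epsilon_t,\ t\in J),\Psi\big\rangle=\sum_{j\in J}\mathbb E\langle\xi_j,\nabla_j\Psi\rangle\le\sum_{j\in J}\mathbb E\big(\alpha_j|\xi_j|_2+\beta_j|\xi_j|_1\big).
$$

Apply Cauchy–Schwarz with (20) and (21), and let $J\uparrow\mathbb Z$. ∎

## 5. Some Auxiliary Lemmas

**Lemma 15.** *Let $f_1,\dots,f_d$ be functions of finitely many independent variables. Suppose that changing the $t$th variable changes $f_r$ by at most $c_{r,t}$, where $\sum_tc_{r,t}^2\le\sigma^2$ for each $r$. Then*

$$
\big\|\max_r|\mathbb E_0f_r|\big\|_2\le C\sigma\sqrt{\log(2d)}.
$$

*Proof.* McDiarmid's (1989) inequality gives $P(|\mathbb E_0f_r|>x)\le2e^{-2x^2/\sigma^2}$. Take a union bound and integrate. ∎

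A *dependency graph* for a family of variables is a graph on its index set such that any two disjoint subfamilies with no edge between them are independent.

**Lemma 16.** *Let $S$ be a sum of at most $n$ centered variables, each bounded by $c$, that have a dependency graph of maximal degree less than $d$. If $\operatorname{Var}S\le\sigma^2$ and $0<x\le\sigma^2/(4ecd)$, then*

$$
P(|S|>x)\le2\exp\Big(-\frac{x^2}{2\sigma^2}+\frac{Cnd^2c^3x^3}{\sigma^6}\Big).
$$

*Proof.* Féray, Méliot and Nikeghbali (2016, Chapter 9) show that the cumulants of such a sum satisfy

$$
|\kappa_r(S)|\le2^{r-1}r^{r-2}\,n\,d^{r-1}c^r .
$$

Thus $|\kappa_r(S)|\lambda^r/r!\le(n/d)(2ecd\lambda)^r$. For $0<\lambda\le1/(4ecd)$, summing over $r\ge3$ gives

$$
\log\mathbb Ee^{\pm\lambda S}\le\lambda^2\sigma^2/2+Cnd^2c^3\lambda^3 .
$$

Apply Markov's inequality with $\lambda=x/\sigma^2$. ∎

The last lemma combines a resampling covariance identity, of the kind used by Chatterjee (2008), with the smooth maximum interpolation of Chernozhukov, Chetverikov and Kato (2013).

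**Lemma 17.** *Let $\Psi\in\mathbb R^d$ be a bounded centered function of at most $m$ innovations, with $|\nabla_j\Psi|_\infty\le\Delta$ for all $j$. Let $G$ be centered Gaussian with the same covariance, and put $\Gamma_{kk'}=\sum_j\mathcal P^j\Psi_k\,\nabla_j\Psi_{k'}$. For $\varepsilon>0$, $y\in\mathbb R$ and $\theta=\varepsilon^{-1}\log(2d+1)$,*

$$
P(|\Psi|_\infty\le y)-P(|G|_\infty\le y+2\varepsilon)\le C\Big(\theta^2\,\mathbb E\max_{k,k'}|\mathbb E_0\Gamma_{kk'}|+\theta^3m\Delta^3\Big).
$$

*The same bound holds with $\Psi$ and $G$ interchanged on the left.*

*Proof.* Let $\mu(x)=\theta^{-1}\log\sum_k(e^{\theta x_k}+e^{-\theta x_k})$, so that $0\le\mu(x)-|x|_\infty\le\varepsilon$. Fix a smooth nonincreasing function $\psi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then $F(x)=\psi\big((\mu(x)-y-\varepsilon)/\varepsilon\big)$ satisfies

$$
I\{|x|_\infty\le y\}\le F(x)\le I\{|x|_\infty\le y+2\varepsilon\}.
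$$

For $r=1,2,3$, the absolute values of the $r$th partial derivatives of $\mu$ sum to at most $C\theta^{r-1}$. Those of $F$ therefore sum to at most $C\theta^r$.

Since $\mathcal P^j\Psi_k$ integrates to zero in $\epsilon_j$, every bounded function $f$ of the innovations satisfies

$$
\mathbb E(\Psi_kf)=\sum_j\mathbb E(\mathcal P^j\Psi_k\,\nabla_jf). \tag{22}
$$

In particular, $\mathbb E\Gamma$ is the covariance matrix of $\Psi$.

Take $G$ independent of everything else, and let $\Psi(t)=\sqrt t\,\Psi+\sqrt{1-t}\,G$. Apply (22), conditionally on $G$, to $f=\partial_kF(\Psi(t))$. Expand $\nabla_jf$ by Taylor's formula with integral remainder, noting that $|\mathcal P^j\Psi_k|\le\Delta$. Together with Gaussian integration by parts, this gives

$$
\frac d{dt}\mathbb EF(\Psi(t))=\frac12\sum_{k,k'}\mathbb E\big[(\mathbb E_0\Gamma_{kk'})\,\partial_k\partial_{k'}F(\Psi(t))\big]+O(\theta^3m\Delta^3),
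$$

uniformly for $0<t<1$. Integrating bounds $|\mathbb EF(\Psi)-\mathbb EF(G)|$ and proves both assertions. ∎
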